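\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[boxruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tset}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dm}{dem}
\DeclareMathOperator{\lpcut}{\mathsf{lpcut}}
\DeclareMathOperator{\algcut}{\mathsf{algcut}}
\DeclareMathOperator{\xp}{end}
\DeclareMathOperator{\leaf}{leaf}

\begin{document}

\title{A Logarithmic Approximation for Sparsest Cut\\ in Low-Treewidth Graphs via Random Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

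\begin{abstract}
The sparsest cut problem asks for a cut of a graph with the least capacity per unit of separated demand. On $n$-vertex graphs of treewidth $k$, a factor-$2$ approximation can be found in time $n^{O(k)}$ or $2^{2^{O(k)}}\poly(n)$. In time $2^{O(k)}\poly(n)$, the best known factor is $O(k^2)$. It is due to Chalermsook, Kaul, Mnich, Spoerhase, Uniyal and Vaz, who asked whether it can be lowered to $2$.

We prove the following results.
\begin{itemize}
\item[(i)] Factor $O(\log k)$ is achievable in time $2^{O(k)}\poly(n)$.
\item[(ii)] Factor $O(\sqrt{\log k})$ is achievable in time $k^{O(k)}\poly(n)$, and factor $O(1/\sqrt{\eps})$ in time $2^{O(k^{1+\eps}/\eps)}\poly(n)$. The previous factors were $O(\log^2 k)$ and $O(1/\eps^2)$.
\item[(iii)] All algorithms above still work if each bag of a tree decomposition may forbid some of its cuts. For this generalization the question has a negative answer: under the Exponential Time Hypothesis, factor $9/4-\eps$ is impossible in time $2^{O(k^{2-\eps})}\poly(n)$.
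\end{itemize}
The question remains open when no cuts are forbidden. Our main tool is a rounding procedure that decides at random which ancestor bags to remember.
\end{abstract}

\section{Introduction}

An instance of sparsest cut consists of a graph with edge capacities and a set of weighted demand pairs. One looks for a cut whose capacity is as small as possible relative to the demand it separates. The problem is $\mathsf{NP}$-hard~\cite{MS90}. On general graphs, the best polynomial-time approximation factor is $O(\sqrt{\log n})$~\cite{ALN08,CNR25}, and a recent preprint shows that every constant factor is $\mathsf{NP}$-hard to achieve~\cite{OAIhard}.

Much better factors are possible when the graph has small treewidth $k$. Chlamt\'a\v{c}, Krauthgamer and Raghavendra~\cite{CKR10} obtained a factor doubly exponential in $k$, but independent of $n$, in time $2^{O(k)}\poly(n)$. Gupta, Talwar and Witmer~\cite{GTW13} reached factor $2$ in time $n^{O(k)}$. They also showed that $2$ is optimal for large constant $k$ under the Unique Games Conjecture, a proof of which has recently been announced~\cite{OAIugc}. Cohen-Addad, M\"omke and Verdugo~\cite{CMV22} achieved factor $2$ in time $2^{2^{O(k)}}\poly(n)$. Chalermsook et al.~\cite{CKMSUV24} achieved factor $O(k^2)$ in time $2^{O(k)}\poly(n)$, and factor $O(1/\eps^2)$ in time $2^{O(k^{1+\eps}/\eps)}\poly(n)$. Their main open problem is the subject of this paper:
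\begin{quote}
How well can sparsest cut be approximated in time $2^{O(k)}\poly(n)$? Is factor $2$ possible?
\end{quote}

\paragraph{Broader perspectives.}
Another approach to sparsest cut goes through the flow relaxation, whose gap is the distortion needed to embed the graph's metrics into $\ell_1$. Gupta, Newman, Rabinovich and Sinclair~\cite{GNRS04} conjectured that this gap is bounded on every proper minor-closed family. A recent preprint proves the bounded-treewidth case~\cite{OAItw}, without an explicit dependence on $k$. Expanders show that the gap is $\Omega(\log k)$~\cite{LR99}. So our single-exponential algorithm matches the best factor that the flow relaxation could possibly give, and our slower algorithms go below it.

The algorithms of~\cite{CKR10,GTW13,CMV22,CKMSUV24} instead round Sherali--Adams relaxations, and they preserve the distribution that the relaxation prescribes on each bag. This lets them handle arbitrary side constraints on bags. Lee, Nagarajan and Shen~\cite{LNS16} used the same feature to approximate maximum cut under graph constraints. We show that this generality limits what such algorithms can achieve.

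\subsection{Our Results}

\begin{theorem}\label{thm:main}
For each of the following choices of $T$ and $\alpha$, a deterministic algorithm approximates sparsest cut on graphs of treewidth at most $k$ within factor $\alpha(k)$ in time $T(k)\cdot\poly(n)$:
\begin{itemize}
\item $T(k)=2^{O(k)}$ and $\alpha(k)=O(\log k)$.
\item For any integer $1\le m\le\log k$, $T(k)=2^{O(mk)}$ and $\alpha(k)=O(\log k/\sqrt m)$.
\item For any $\eps\in(0,1]$, $T(k)=\exp(O(k^{1+\eps}/\eps))$ and $\alpha(k)=O(1/\sqrt\eps)$.
\end{itemize}
\end{theorem}

The first result is an exponential improvement on the factor $O(k^2)$ of~\cite{CKMSUV24}. In particular, it gives a polynomial-time $O(\log\log n)$-approximation on graphs of treewidth $O(\log n)$. The second result, with $m=\lfloor\log k\rfloor$, improves the factor in time $k^{O(k)}\poly(n)$ from $O(\log^2k)$ to $O(\sqrt{\log k})$. The third replaces $O(1/\eps^2)$ by $O(1/\sqrt\eps)$ at the same run time.

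In \emph{constrained sparsest cut}, the input also contains a tree decomposition of width $k$ and, for each bag, a list of permitted cuts of that bag. A solution must induce a permitted cut on every bag. Theorem~\ref{thm:main} holds for this problem too, as do the earlier guarantees (see Section~\ref{sec:hard}). Here factor $2$ is impossible in single-exponential time.

\begin{theorem}\label{thm:hard}
Assume the Exponential Time Hypothesis (ETH). For every $\eps\in(0,1)$, no algorithm approximates constrained sparsest cut within factor $9/4-\eps$ in time $2^{O(k^{2-\eps})}\poly(n)$.
\end{theorem}

The route to factor $2$ suggested in~\cite{CKMSUV24} is to construct a tree decomposition of width $O(\log n+k)$ on which the rounding of~\cite{CKR10} loses only a factor $2$. An efficient construction would also solve the constrained problem, so Theorem~\ref{thm:hard} rules it out under ETH.

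\subsection{Overview of Techniques}

We follow the template of~\cite{CKR10,GTW13}. A linear program provides consistent distributions over cuts of small unions of bags. We assign the bags from the root downwards, and sample each one conditioned on its parent and on some remembered ancestors. Every supply edge is then cut with its LP probability. The difficulty is to separate a demand pair $\{s,t\}$ whose vertices lie in distant bags.

Remembering a bag lets the rounding \emph{hop} from it to a distant descendant, in the sense that the two bags receive their joint LP distribution. Chalermsook et al.\ showed that if $s$ and $t$ are joined by $N$ hops, the rounding loses a factor $O(N^2)$. The smallest $N$ that works for all pairs is, essentially, their \emph{combinatorial diameter}. The hard case is a tree of depth $\poly(k)$. There they reach $N=O(\log k)$ by remembering $O(\log k)$ bags at a time, which costs time $k^{O(k)}$. We add two ideas.

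The first is a sharper analysis: the loss is only $O(\sqrt N)$. Chlamt\'a\v{c} et al.\ track the conditional probability that $s$ has label $1$, and bound the squared changes of this quantity along the path. We also bound how often the quantity is far from both $0$ and $1$, and combine the two bounds by Cauchy--Schwarz.

The second idea is that a hop helps even if it is rarely executed. If each of the $N$ hops is executed with probability $p\ge 1/N$, the loss is $O(\sqrt{N/p})$. It is not necessary that all hops of a pair are ever executed together. The reason is that we treat the choice of hops as part of the random process, so that a single martingale controls all of them. Taking $N$ and $1/p$ of order $\log k$, we need to remember only \emph{one} ancestor at a time, and we lose a factor $O(\log k)$.

For the lower bound, we let the two ends of a demand pair differ by a sum of three displacements. One is fixed where the two root paths branch, and one is chosen at each end. A satisfying assignment makes the three equal. If none exists, they behave as if independent. Only short checksums have to travel down the tree, which keeps the width near the square root of the formula size.

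\subsection{Conclusion \& Open Problems}

We do not settle the question of~\cite{CKMSUV24} for sparsest cut without constraints. Theorem~\ref{thm:hard} shows that a positive answer needs an algorithm that does not extend to the constrained problem. It is also open, for both problems, whether \emph{some} constant factor is achievable in time $2^{O(k)}\poly(n)$. Finally, the time needed for factor $2$ in the constrained problem lies between $2^{k^{2-o(1)}}$ and $2^{2^{O(k)}}$, up to polynomial factors, and it would be interesting to narrow this gap.

\section{Preliminaries}

\paragraph{Problem definition.}
We are given a supply graph $G=(V,E_G)$ with positive rational capacities $\cp_e$, and a demand graph $(V,E_D)$ with positive rational demands $\dm_e$. We describe cuts by \emph{assignments} $f\colon V\to\{0,1\}$, and write
\[
\cp(f)=\sum_{\{s,t\}\in E_G}\cp_{\{s,t\}}|f(s)-f(t)|,\qquad
\dm(f)=\sum_{\{s,t\}\in E_D}\dm_{\{s,t\}}|f(s)-f(t)|.
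\]
The goal is to minimize $\cp(f)/\dm(f)$ subject to $\dm(f)>0$. A bound $k\ge2$ on the treewidth of $G$ is given. Logarithms are to base $2$, and $\poly(n)$ hides a polynomial in the bit length of the weights.

\paragraph{Tree decomposition.}
A tree decomposition of $G$ is a tree $\tset$ with a bag $B_v\subseteq V$ at each node $v$. Every supply edge must lie in some bag, and the nodes containing any given vertex must form a nonempty subtree. The width is $\max_v|B_v|-1$. Our trees are rooted, and the \emph{level} $\ell(v)$ is the distance of $v$ from the root. For a set $R$ of nodes, let $B(R)=\bigcup_{v\in R}B_v$. In time $2^{O(k)}\poly(n)$ one can compute a decomposition with $\poly(n)$ nodes, width $O(k)$ and depth $O(\log n)$~\cite{BDDFLP16,Bod88}.

\begin{definition}
Suppose that each set $X$ in some family of subsets of $V$ carries a distribution $\mu_X$ on $\{0,1\}^X$. These distributions are \emph{consistent} if any two have the same marginal on the intersection of their sets. A set is \emph{local} if it is contained in a member of the family.
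\end{definition}

Consistent distributions define a unique marginal $\mu_Y$ on every local set $Y$. We write $\E_\mu[F]$ for the expectation of a function $F$ that depends only on the labels of a local set. For a local pair, let $\lpcut(s,t)=\E_\mu|f(s)-f(t)|$.

\section{Algorithm and Random Memory}

Section~\ref{sec:concept} specifies how long a bag may be remembered. Section~\ref{sec:alg} describes the algorithm, and the remaining two subsections analyze it. Throughout, fix integers $b\ge2$, $q\ge1$ and $1\le m\le2bq$, and put
\[
L=b^q,\qquad p=\frac{m}{2bq}.
\]
The algorithm will remember at most $m$ ancestors at a time, and will try to remember each one with probability $p$.

\subsection{Our New Concept: Random Memory}\label{sec:concept}

A remembered bag is forgotten at a level fixed in advance. The schedule is a base-$b$ hierarchy of the kind behind the super-highways of~\cite{CKMSUV24} and low-hop shortcuttings of trees~\cite{LMST25}. What is new is that we use only a random part of it.

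\begin{definition}[Expiry]
For $0\le i<L$, let $\nu(i)$ be the largest $j\le q-1$ such that $b^j$ divides $i$. Let $\xp(i)$ be the least multiple of $b^{\nu(i)+1}$ that exceeds $i$. A node $y$ is \emph{alive} at a proper descendant $v$ if $\ell(v)<\xp(\ell(y))$.
\end{definition}

\begin{lemma}\label{lem:expiry}
Let $0\le i<L$.
\begin{enumerate}
\item[(a)] If $i\le i'<\xp(i)$, then $\xp(i')\le\xp(i)$.
\item[(b)] The sequence $i,\xp(i),\xp(\xp(i)),\dots$ reaches $L$ in at most $q$ steps.
\item[(c)] At most $bq$ levels $i'<i$ satisfy $\xp(i')>i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), no multiple of $b^{\nu(i)+1}$ lies strictly between $i$ and $\xp(i)$, so $\nu(i')\le\nu(i)$. Hence $\xp(i)$ is a multiple of $b^{\nu(i')+1}$ that exceeds $i'$. For (b), either $\xp(i)=L$ or $\nu(\xp(i))>\nu(i)$. For (c), such a level with $\nu(i')=j$ is a multiple of $b^j$ in the interval $(i-b^{j+1},i)$. There are at most $b$ of these for each of the $q$ values of $j$.
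\end{proof}

\subsection{Algorithm Description and Overview}\label{sec:alg}

We start from a tree decomposition with $\poly(n)$ nodes, width $w$ and depth less than $L$. For each vertex $s$, pick a node whose bag contains $s$. Hang from it a path of new nodes, all with bag $\{s\}$, that ends on level $L$. Call the last node $\leaf(s)$.

The relaxation has a distribution on every set
\begin{equation}\label{eq:sets}
B(R\cup\{u,v\})\cup\{s,t\},
\end{equation}
where $v$ is a node with parent $u$, $R$ is a set of at most $m$ proper ancestors of $v$, and $\{s,t\}\in E_D$. We require these distributions to be consistent, and minimize
\[
\frac{\sum_{\{s,t\}\in E_G}\cp_{\{s,t\}}\lpcut(s,t)}{\sum_{\{s,t\}\in E_D}\dm_{\{s,t\}}\lpcut(s,t)}
\]
subject to the denominator being positive. Every cut with positive demand gives a feasible solution, so the minimum is at most the optimal sparsity. Allowing the distributions an arbitrary common total mass and fixing the denominator to $1$ turns this into a linear program of size $(2^wL)^{O(m)}\poly(n)$.

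Algorithm~\ref{alg:round} rounds an optimal solution. The set $K_v$ is the memory at node $v$. It always has at most $m$ elements. The vertices of $B_v\setminus B_u$ occur only in the subtree of $v$, so no vertex is assigned twice.

\begin{algorithm}[ht]
\SetAlgoLined
At the root $r$, sample $f|_{B_r}$ from $\mu_{B_r}$ and set $K_r=\emptyset$\;
\ForEach{node $v$ with parent $u$, from the top down}{
Sample $f$ on $B_v\setminus B_u$ from $\mu_{B(K_u\cup\{u,v\})}$, conditioned on $f|_{B(K_u\cup\{u\})}$\;
Toss a fresh coin that shows heads with probability $p$\;
Let $R=K_u\cup\{u\}$ if the coin shows heads and $|K_u|<m$, and $R=K_u$ otherwise\;
Let $K_v$ be the set of nodes in $R$ that are alive at $v$\;
}
\KwResult{$f$}
\caption{\textsc{Memory-Round}}\label{alg:round}
\end{algorithm}

\begin{lemma}\label{lem:marginals}
Condition on any outcome of all the coins. For every node $v$ with parent $u$, the restriction of $f$ to $B(K_u\cup\{u,v\})$ is distributed according to $\mu$.
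\end{lemma}
\begin{proof}
The coins determine all the sets $K_v$. Suppose that $f$ follows $\mu$ on $B(K_u\cup\{u\})$, as it does when $u$ is the root. Then the sampling step at $v$ is well defined and makes $f$ follow $\mu$ on $B(K_u\cup\{u,v\})$. This set contains $B(K_v\cup\{v\})$, so the induction continues.
\end{proof}

Call the pair $(K_v,f|_{B(K_v\cup\{v\})})$ the \emph{state} of $v$. The state of each node is generated from the state of its parent using fresh randomness. The states therefore form a Markov chain indexed by the tree.

Let $\algcut(s,t)$ be the probability, over both the coins and the samples, that $f(s)\ne f(t)$. By Lemma~\ref{lem:marginals}, $\algcut(s,t)=\lpcut(s,t)$ for every supply edge. Our main technical result concerns the demand pairs.

\begin{theorem}\label{thm:tech}
Every demand pair satisfies $\lpcut(s,t)\le\alpha\cdot\algcut(s,t)$, where
\[
\alpha=\frac{4bq}{m}+12q\sqrt{\frac bm}.
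\]
Consequently, given a tree decomposition with $\poly(n)$ nodes, width $w$ and depth less than $b^q$, one can compute an $\alpha$-approximate sparsest cut deterministically in time $(2^wb^q)^{O(m)}\poly(n)$.
\end{theorem}

\subsection{Step 1: Reduction to a Short Markov Chain}

The following definition isolates what we need from the rounding.

\begin{definition}\label{def:chain}
Let $f$ be a random assignment. Sets $S_0,\dots,S_N\subseteq V$ with $N\ge1$, $s\in S_0$ and $t\in S_N$ form a \emph{$p$-faithful chain} of length $N$ from $s$ to $t$ if:
\begin{enumerate}
\item $f|_{S_0},\dots,f|_{S_N}$ is a Markov chain, and each $f|_{S_i}$ has distribution $\mu_{S_i}$;
\item for $1\le i\le N$, the set $S_{i-1}\cup S_i\cup\{s,t\}$ is local, and every assignment $g$ of $S_{i-1}\cup S_i$ satisfies
\[
\Pr\bigl[f|_{S_{i-1}\cup S_i}=g\bigr]\ge p\cdot\mu_{S_{i-1}\cup S_i}(g).
\]
\end{enumerate}
\end{definition}

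\begin{lemma}\label{lem:chain}
Let $\{s,t\}\in E_D$, and let $x$ be the lowest common ancestor of $\leaf(s)$ and $\leaf(t)$. Let $K$ be a possible value of $K_x$ with $|K|<m$. Conditioned on $K_x=K$, the output of \textsc{Memory-Round} has a $p$-faithful chain of length at most $2q$ from $s$ to $t$.
\end{lemma}
\begin{proof}
On the path from $x$ to $\leaf(s)$, define \emph{checkpoints} $u_0=x,u_1,u_2,\dots$ by $\ell(u_{i+1})=\xp(\ell(u_i))$. By Lemma~\ref{lem:expiry}(b), they reach $\leaf(s)$ in at most $q$ steps.

We first show that the memory at a checkpoint does not depend on the coins below $x$. Any node added to the memory between $u_i$ and $u_{i+1}$ has its level in $[\ell(u_i),\ell(u_{i+1}))$. By Lemma~\ref{lem:expiry}(a), it is no longer alive at $u_{i+1}$. Hence $K_{u_i}$ is exactly the set of nodes of $K$ that are alive at $u_i$. In particular, $|K_{u_i}|<m$ and $K_{u_{i+1}}\subseteq K_{u_i}$. Associate with $u_i$ the fixed set
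\[
S(u_i)=B(K_{u_i}\cup\{u_i\}).
\]
The event $K_x=K$ depends only on coins, so by Lemma~\ref{lem:marginals}, $f|_{S(u_i)}$ follows $\mu$.

Now consider two consecutive checkpoints. We have
\[
S(u_i)\cup S(u_{i+1})\subseteq B(K_{u_i}\cup\{u_i,u_{i+1}\}).
\]
This set stays local when $s$ and $t$ are added: take $v=u_{i+1}$ and $R=K_{u_i}\cup\{u_i\}$ in~\eqref{eq:sets}. Let $u'$ be the parent of $u_{i+1}$. Every $y\in K_{u_i}$ is alive at $u_i$, so Lemma~\ref{lem:expiry}(a) gives $\xp(\ell(y))\ge\ell(u_{i+1})$. Thus $K_{u_i}\subseteq K_{u'}$.

With probability $p$, the coin of the child of $u_i$ on our path shows heads. Since $|K_{u_i}|<m$, in that case either $u_i=u'$ or $u_i\in K_{u'}$, and so
\[
K_{u_i}\cup\{u_i,u_{i+1}\}\subseteq K_{u'}\cup\{u',u_{i+1}\}.
\]
By Lemma~\ref{lem:marginals}, conditioned on this coin showing heads, $f$ follows $\mu$ on $S(u_i)\cup S(u_{i+1})$. This proves the inequality in Definition~\ref{def:chain}.

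Define checkpoints towards $\leaf(t)$ in the same way, and list all the sets $S(\cdot)$ in order along the path from $\leaf(s)$ to $\leaf(t)$. The states along any path of the tree form a Markov chain. They still do after conditioning on $K_x=K$, because this event concerns the state of a single node on the path. At each checkpoint $u$ the memory is fixed, so the state is just $f|_{S(u)}$. The listed sets therefore form the required chain.
\end{proof}

\subsection{Step 2: A Square-Root Bound for Markov Chains}

\begin{lemma}\label{lem:sqrt}
If a random assignment $f$ has a $p$-faithful chain of length $N$ from $s$ to $t$, then
\[
\lpcut(s,t)\le\Bigl(\frac1p+3\sqrt{\frac Np}\Bigr)\Pr[f(s)\ne f(t)].
\]
\end{lemma}

The functions $a_i$ and the energy bound~\eqref{eq:energy} below are, for $p=1$, the potential argument of~\cite{CKR10}. The improvement comes from using~\eqref{eq:undecided} as well.

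\begin{proof}
Let $\gamma=\Pr[f(s)\ne f(t)]$ and $X_i=f|_{S_i}$. For $0\le i\le N$ and $g$ in the support of $\mu_{S_i}$, define
\[
a_i(g)=\Pr[f(s)=1\mid X_i=g].
\]
Note that $a_0(g)=g(s)$. Extend the chain by $S_{N+1}=\{t\}$, and put $a_{N+1}(g)=g(t)$. Since $S_{N+1}\subseteq S_N$, the second condition of Definition~\ref{def:chain} also holds for $i=N+1$. Write $A_i=a_i(X_i)$, so that $A_0=f(s)$ and $A_{N+1}=f(t)$.

\paragraph{Two consequences of the Markov property.}
For $i\le N$, the Markov property gives $A_i=\E[f(s)\mid X_i,\dots,X_N]$. So for $1\le i\le N$, the increment $A_{i-1}-A_i$ has mean zero given $X_i,\dots,X_N$, and all later increments are functions of these variables. The increments are therefore orthogonal, and
\[
\gamma=\E\bigl[(A_0-A_{N+1})^2\bigr]=\sum_{i=1}^{N+1}\E\bigl[(A_{i-1}-A_i)^2\bigr].
\]
Each summand is the expectation of a nonnegative function of $f|_{S_{i-1}\cup S_i}$. With $d_i=a_{i-1}-a_i$, faithfulness gives
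\begin{equation}\label{eq:energy}
\sum_{i=1}^{N+1}\E_\mu[d_i^2]\le\frac\gamma p.
\end{equation}
Next let $v_i=a_i(1-a_i)$, so that $v_0=v_{N+1}=0$. For $1\le i\le N$, the distribution of $X_i$ is exactly $\mu_{S_i}$. Hence
\begin{equation}\label{eq:undecided}
\E_\mu[v_i]=\E\bigl[(f(s)-A_i)^2\bigr]=\sum_{j=1}^{i}\E\bigl[(A_{j-1}-A_j)^2\bigr]\le\gamma.
\end{equation}

\paragraph{Bounding the LP value.}
Let $\phi(a)=3a^2-2a^3$. Then $\phi(0)=0$ and $\phi(1)=1$, and expanding both sides shows that
\[
\phi(a)-\phi(a')=(a-a')\bigl(3a(1-a)+3a'(1-a')+(a-a')^2\bigr).
\]
Let $\xi$ be the function $g\mapsto g(s)-g(t)$. The quantity $c_i=\E_\mu[\xi\cdot\phi(a_i)]$ is well defined because $S_i\cup\{s,t\}$ is local, and $c_0-c_{N+1}=\E_\mu[\xi^2]=\lpcut(s,t)$. By consistency, $c_{i-1}$ and $c_i$ can both be evaluated on the local set $S_{i-1}\cup S_i\cup\{s,t\}$. Using $|\xi|\le1$ and $|d_i|\le1$, we get
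\[
\lpcut(s,t)\le\sum_{i=1}^{N+1}\E_\mu\bigl|\phi(a_{i-1})-\phi(a_i)\bigr|
\le\sum_{i=1}^{N+1}\E_\mu[d_i^2]+3\sum_{i=1}^{N+1}\E_\mu\bigl[|d_i|(v_{i-1}+v_i)\bigr].
\]
The first sum on the right is at most $\gamma/p$. Since $v_{i-1}+v_i\le1/2$, inequality~\eqref{eq:undecided} gives
\[
\sum_{i=1}^{N+1}\E_\mu\bigl[(v_{i-1}+v_i)^2\bigr]\le\frac12\sum_{i=1}^{N+1}\E_\mu[v_{i-1}+v_i]\le N\gamma.
\]
By Cauchy--Schwarz and~\eqref{eq:energy}, the second sum is at most $\sqrt{\gamma/p}\cdot\sqrt{N\gamma}=\gamma\sqrt{N/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Fix a demand pair, and let $x$ be as in Lemma~\ref{lem:chain}. By Lemma~\ref{lem:expiry}(c), at most $bq$ ancestors are alive at $x$. Each of them belongs to $K_x$ only if the coin of its child towards $x$ showed heads. Hence $\E|K_x|\le pbq=m/2$, and $|K_x|<m$ with probability at least $1/2$. Applying Lemmas~\ref{lem:chain} and~\ref{lem:sqrt} to each such value of $K_x$ yields
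\[
\lpcut(s,t)\le2\Bigl(\frac1p+3\sqrt{\frac{2q}p}\Bigr)\algcut(s,t)=\alpha\cdot\algcut(s,t).
\]
Supply edges are cut with exactly their LP probabilities. So $\E[\dm(f)]>0$, and $\E[\cp(f)]/\E[\dm(f)]$ is at most $\alpha$ times the optimal sparsity. Lemma~\ref{lem:derand} finds a cut that is at least this good.
\end{proof}

Lemma~\ref{lem:sqrt} also improves the bound $O(\Delta^2)$ that Chalermsook et al.\ proved in terms of the combinatorial diameter $\Delta$.

\begin{corollary}
On a tree decomposition of combinatorial diameter $\Delta$, the rounding of~\cite{CKR10} satisfies $\lpcut(s,t)\le(1+3\sqrt{\Delta+1})\algcut(s,t)$ for every demand pair.
\end{corollary}
\begin{proof}
It is shown in~\cite[Section~3]{CKMSUV24} that $(f(s),f(t))$ has the same distribution as when the rounding is run on a path decomposition with at most $\Delta+1$ of the bags, the first containing $s$ and the last containing $t$. On this path, the set $\{s\}$, the intersections of consecutive bags, and the set $\{t\}$ form a $1$-faithful chain of length at most $\Delta+1$.
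\end{proof}

\section{Choosing the Memory}

We now prove Theorem~\ref{thm:main}. Compute a decomposition of width $w=O(k)$ and depth $h=O(\log n)$. It remains to choose $b$, $q$ and $m$ in Theorem~\ref{thm:tech}.

\paragraph{Deep decompositions.}
Suppose that $h\ge k^2$. Take $q=2$, $b=\lfloor\sqrt h\rfloor+1$ and $m=2bq$. Then $\alpha=14$, and the run time is
\[
2^{O((k+\log h)\sqrt h)}\poly(n)=2^{O(h)}\poly(n)=\poly(n).
\]
This meets all three claims, so from now on we assume $h<k^2$.

\paragraph{Few remembered bags.}
Take $b=2$ and $q=\lceil2\log k\rceil$, so that $h<b^q\le2k^2$. For $1\le m\le\log k$ we obtain
\[
\alpha=\frac{8q}m+\frac{12\sqrt2\,q}{\sqrt m}\le\frac{25q}{\sqrt m}
\]
in time $2^{O(mk)}\poly(n)$. This proves the second claim, and $m=1$ gives the first.

\paragraph{Many remembered bags.}
Let $1/\log k\le\eps\le1$. Take $b=\lceil k^\eps\rceil$, $q=\lceil2/\eps\rceil$ and $m=2bq$. Since $k^\eps\ge2$, we have $2\le b\le k^{2\eps}$, and so $k^2\le b^q\le k^6$. Then $\alpha=2+6\sqrt{2q}=O(1/\sqrt\eps)$, and the run time is
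\[
2^{O(km)}\poly(n)=\exp\bigl(O(k^{1+\eps}/\eps)\bigr)\poly(n).
\]
For $\eps<1/\log k$, the algorithm with parameter $1/\log k$ already meets both bounds. This proves the third claim and completes the proof of Theorem~\ref{thm:main}. \qed

\section{A Lower Bound under Bag Constraints}\label{sec:hard}

We first explain why Theorem~\ref{thm:main} extends to constrained sparsest cut. Turn each given bag into a clique and compute a balanced decomposition of the resulting graph, which has treewidth at most $k$. Every given bag lies inside a bag of the new decomposition. In the relaxation, require forbidden cuts to have probability zero. By Lemma~\ref{lem:marginals}, the rounding never produces one, and the analysis is unchanged. The algorithms of~\cite{CKR10,GTW13,CMV22,CKMSUV24} extend for the same reason.

The rest of this section proves Theorem~\ref{thm:hard}. By the sparsification lemma~\cite{IPZ01}, ETH implies that 3-SAT formulas with $N$ clauses cannot be decided in time $2^{o(N)}$.

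A \emph{Label Cover} instance is a bipartite multigraph with sides $Z$ and $Y$, alphabets $\Sigma_Z$ and $\Sigma$, and a map $\pi_e\colon\Sigma_Z\to\Sigma$ for each edge $e$. Labelings $\lambda\colon Z\to\Sigma_Z$ and $\sigma\colon Y\to\Sigma$ satisfy the edge $e=(z,y)$ if $\pi_e(\lambda(z))=\sigma(y)$.

\begin{theorem}[Moshkovitz and Raz~\cite{MR10}]\label{thm:mr}
For every constant $\eta>0$, a 3-SAT formula with $N$ clauses can be transformed in polynomial time into a Label Cover instance of size $N^{1+o(1)}$ with alphabets of constant size, such that the following holds. If the formula is satisfiable, some labelings satisfy all edges. Otherwise, no labelings satisfy more than an $\eta$ fraction of the edges.
\end{theorem}

\subsection{The Construction}

Choose a constant $\eta>0$ with
\begin{equation}\label{eq:eta}
\frac{2/3}{8/27+\sqrt\eta}>\frac94-\eps,
\end{equation}
and take the instance from Theorem~\ref{thm:mr}. Let $J=\lceil N^{1/2-\eps/8}\rceil$ and $\Gamma=\lceil|Y|/J^2\rceil$. After adding isolated vertices, identify $Y$ with $[J]\times[\Gamma]\times[J]$. For $y=(j,g,i)$, we call $j$ its \emph{layer}, $g$ its \emph{group} and $i$ its \emph{position}.

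Let $I$ be the set of all tables $[J]\times\Sigma\to\mathbb Z_{12}$. Consider the complete tree of depth $J$ whose nodes on level $j$ are the sequences $u=(u_1,\dots,u_j)\in I^j$. We write $u_{\le j}$ and $u_{<j}$ for prefixes of $u$. Let $\chi\colon\mathbb Z_{12}\to\{0,1\}$ be the indicator function of $\{0,\dots,5\}$.

\paragraph{Vertices and constraints.}
A reference vertex $o$ belongs to every bag, and the \emph{value} of a vertex is $1$ if the cut separates it from $o$ and $0$ otherwise. The supply graph has a single edge $\{o,o'\}$, of capacity $1$, and $o'$ is constrained to have value $1$. Thus every permitted cut has capacity $1$, and the task is to maximize the separated demand.

Each of the following variables is encoded in binary by the values of $O(1)$ vertices. Only valid encodings are permitted.
\begin{itemize}
\item \emph{Right labels.} Each node $u\in I^{j-1}$, for $j\in[J]$, has a variable $\sigma_u(y)\in\Sigma$ for every $y$ in layer $j$.
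\item \emph{Checksums.} Each node $u\in I^j$, for $j\in[J]$, has a variable $H_u(g)\in\mathbb Z_{12}$ for every $g\in[\Gamma]$. It is constrained to equal
\[
H_u(g)=\sum_{i\in[J]}u_j\bigl(i,\ \sigma_{u_{<j}}(j,g,i)\bigr).
\]
(Each summand is an entry of a long code~\cite{BGS98} of one right label.)
\item \emph{Left labels.} Each leaf $u\in I^J$ has a variable $\lambda_u(z)\in\Sigma_Z$ for every $z\in Z$.
\item \emph{Terminals.} For each leaf $u$, edge $e=(z,y)$ with $y=(j,g,i)$, function $\omega\colon\Sigma\to\{-1,2\}$ and shift $\theta\in\mathbb Z_{12}$, there are two vertices $t^{+}(u,e,\omega,\theta)$ and $t^{-}(u,e,\omega,\theta)$. The value of $t^{\pm}(u,e,\omega,\theta)$ is constrained to equal
\[
\chi\Bigl(H_{u_{\le j}}(g)\pm\omega\bigl(\pi_e(\lambda_u(z))\bigr)+\theta\Bigr).
\]
\end{itemize}
A permitted cut is thus the same thing as an arbitrary choice of all the right and left labels.

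\paragraph{Tree decomposition.}
The bag of a node $u$ contains the checksums of $u$ and of all its ancestors, and the right labels of $u$ and of its parent. To each leaf $u$ we attach, for every $z\in Z$, a copy of its bag with $\lambda_u(z)$ added. To that copy we attach one further copy for each terminal of $u$ whose edge is incident to $z$, with the terminal added. Finally, the bag $\{o,o'\}$ is attached to the root.

The bags containing any vertex are connected, and every constraint lies within a bag. A bag holds at most $J\Gamma$ checksums, $2J\Gamma$ right labels and $O(1)$ further vertices. The width and the number of vertices therefore satisfy
\begin{equation}\label{eq:size}
k=O(J\Gamma)\le N^{1/2+\eps/8+o(1)},\qquad n\le|I|^J\cdot N^{O(1)}=2^{O(J^2)}=2^{O(N^{1-\eps/4})}.
\end{equation}

\paragraph{Demands.}
The demand of a pair of terminals is the probability that the following experiment outputs it.
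\begin{enumerate}
\item Pick $y=(j,g,i)$ with probability proportional to its degree. Pick two edges $e=(z,y)$ and $e'=(z',y)$ at $y$, independently and uniformly.
\item Pick a leaf $u$ and a shift $\theta$ uniformly. Pick the values $\omega(\tau)$, $\tau\in\Sigma$, independently from the distribution $P$ that gives $2$ with probability $1/3$ and $-1$ with probability $2/3$.
\item Obtain a leaf $u'$ from $u$ by adding $\omega(\tau)$ to the table entry $u_j(i,\tau)$, for every $\tau\in\Sigma$.
\item Output the pair $t^-(u,e,\omega,\theta)$ and $t^+(u',e',\omega,\theta)$.
\end{enumerate}
The whole instance, including the lists of permitted cuts, can be written down in time $2^{O(k)}\poly(n)$.

\subsection{Analysis}

Fix a permitted cut $f$. In the experiment, put
\[
\tau_0=\sigma_{u_{<j}}(y),\qquad\tau_1=\pi_e(\lambda_u(z)),\qquad\tau_2=\pi_{e'}(\lambda_{u'}(z')).
\]
The leaves $u$ and $u'$ have the same prefix $u_{<j}$, so
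\[
H_{u'_{\le j}}(g)-H_{u_{\le j}}(g)=\omega(\tau_0).
\]
The arguments of $\chi$ at the two terminals therefore differ by $\omega(\tau_0)+\omega(\tau_1)+\omega(\tau_2)$, which lies between $-3$ and $6$. For an integer $d$ with $|d|\le6$, we have $\Pr_\theta[\chi(\theta)\ne\chi(\theta+d)]=|d|/6$. Since $\theta$ is independent of all other choices,
\begin{equation}\label{eq:value}
\dm(f)=\frac16\,\E\bigl|\omega(\tau_0)+\omega(\tau_1)+\omega(\tau_2)\bigr|.
\end{equation}

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, some permitted cut has $\dm(f)=2/3$.
\end{lemma}
\begin{proof}
Take labelings that satisfy every edge and use them at all nodes. Then $\tau_0=\tau_1=\tau_2$, and this label depends only on $y$. By~\eqref{eq:value}, $\dm(f)=\frac16(\frac13\cdot6+\frac23\cdot3)=\frac23$.
\end{proof}

\begin{lemma}\label{lem:no}
If the formula is unsatisfiable, every permitted cut has $\dm(f)\le8/27+\sqrt\eta$.
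\end{lemma}
\begin{proof}
Let $\kappa_{u,y}$ be the distribution of $\pi_e(\lambda_u(z))$ for a uniform edge $e=(z,y)$ at $y$. For a fixed leaf $u$, label the left side by $\lambda_u$, and label each $y$ by a most likely value of $\kappa_{u,y}$. These labelings satisfy at most an $\eta$ fraction of the edges, so
\[
\E_y\bigl[\max_\tau\kappa_{u,y}(\tau)\bigr]\le\eta.
\]

Given $(u,y,\omega)$, the variables $\omega(\tau_1)$ and $\omega(\tau_2)$ are independent. They equal $2$ with probabilities
\[
\rho=\sum_{\tau:\,\omega(\tau)=2}\kappa_{u,y}(\tau)\qquad\text{and}\qquad\rho'=\sum_{\tau:\,\omega(\tau)=2}\kappa_{u',y}(\tau).
\]
Because $\omega$ is independent of $(u,y)$ and has independent values,
\[
\E\bigl[(\rho-\tfrac13)^2\bigr]=\frac29\,\E\Bigl[\sum_\tau\kappa_{u,y}(\tau)^2\Bigr]\le\frac{2\eta}9.
\]
Thus $\E|\rho-\frac13|\le\sqrt\eta/2$. For fixed $y$ and $\omega$, the map $u\mapsto u'$ permutes the leaves. So $(u',y,\omega)$ has the same distribution as $(u,y,\omega)$, and the same bound holds for $\rho'$.

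Hence we can couple $\omega(\tau_1)$ and $\omega(\tau_2)$ with two independent samples from $P$, which are also independent of $(u,y,\omega)$, so that the two pairs differ with probability at most $\sqrt\eta$. The quantity averaged in~\eqref{eq:value}, including the factor $\frac16$, lies in $[0,1]$. Substituting the new samples therefore changes~\eqref{eq:value} by at most $\sqrt\eta$.

The label $\tau_0$ is a function of $(u,y)$, so $\omega(\tau_0)$ also has distribution $P$. After the substitution we thus have a sum of three independent samples from $P$. It takes the values $-3,0,3,6$ with probabilities $\frac8{27},\frac{12}{27},\frac6{27},\frac1{27}$. Its expected absolute value is $\frac{48}{27}$, and dividing by $6$ gives $\frac8{27}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Every permitted cut has sparsity $1/\dm(f)$. By Lemmas~\ref{lem:yes} and~\ref{lem:no} and inequality~\eqref{eq:eta}, a $(9/4-\eps)$-approximate solution has demand above $8/27+\sqrt\eta$ exactly when the formula is satisfiable. By~\eqref{eq:size}, $k^{2-\eps}\le N^{1-\eps/4+o(1)}$ and $\log n=o(N)$. An algorithm with run time $2^{O(k^{2-\eps})}\poly(n)$ would therefore decide the formula in time $2^{o(N)}$, contradicting ETH.
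\end{proof}

\appendix
\section{Derandomization}

As in~\cite{CKR10}, we use the method of conditional expectations.

\begin{lemma}\label{lem:derand}
Let $f$ be the output of \textsc{Memory-Round}, and suppose that $\E[\dm(f)]>0$. In time $(2^wL)^{O(m)}\poly(n)$, one can deterministically find a possible output $f^*$ with $\dm(f^*)>0$ and
\[
\frac{\cp(f^*)}{\dm(f^*)}\le\frac{\E[\cp(f)]}{\E[\dm(f)]}.
\]
\end{lemma}
\begin{proof}
Each node has $(2^wL)^{O(m)}$ possible states. The transition probabilities between states are explicit rational numbers, and $f(s)$ is a function of the state of $\leaf(s)$.

Suppose that the states are fixed on a connected set of nodes containing the root, or on no node at all. The remaining states still follow the same transition probabilities. For any two vertices, we can therefore compute the conditional probability that they are separated by multiplying transition matrices along the paths to their leaves. This gives the conditional expectations of $\cp(f)$ and $\dm(f)$ within the stated time.

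Now fix the states one node at a time, from the top down. At each step, the two current expectations are the same weighted average of their values under the possible states of the next node. Capacities are nonnegative, so some possible state keeps the expected demand positive without increasing the ratio of the two expectations. Choose such a state. When all states are fixed, they determine $f^*$.
\end{proof}

\end{document}
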